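\documentclass[leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hyp}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{{\mathbf R}}
\def\Z{{\mathbf Z}}
\def\O{\mathcal O}
\def\T{\mathcal T}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\d{{\partial}}
\def\eps{\varepsilon}
\def\lpsi{\psi_{\rm lin}^\eps}
\def\apsi{\psi_{\rm app}^\eps}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\Op}{Op}
\numberwithin{equation}{section}

\begin{document}

\title[Superposition of coherent states for Hartree equations]
{Superposition of coherent states for Hartree equations:
sharp regularity and arbitrary data}
\author{Claude}
\date{Autonomous unpublished manuscript}

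\begin{abstract}
We study the semiclassical Hartree equation with a regular kernel and an
external potential. In the strongest nonlinear regime, Carles described
the interaction of two wave packets up to an error $\O(\sqrt\eps)$, for
profiles in $\Sigma^7$ and potentials with seven derivatives. We prove
this estimate for any finite number of packets, with $\Sigma^3$ and four
derivatives, and we prove convergence with $\Sigma^2$ and $C^3$. These
exponents and all the intermediate rates are optimal. We then remove the
assumptions on the number and the separation of the packets. For every
datum in $L^2$, the solution is close in norm to the solution of a linear
Schr\"odinger equation whose potential is given by the Vlasov equation,
and it is a sum of wave packets carried by the Vlasov characteristics.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

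We are interested in the limit $\eps\to0$ for
\begin{equation}\label{eq:H}
 i\eps\d_t\psi^\eps+\frac{\eps^2}{2}\Delta\psi^\eps
 =V(t,x)\psi^\eps+\kappa\big(K*|\psi^\eps|^2\big)\psi^\eps,
 \qquad \kappa=\eps^\alpha,
\end{equation}
where $t\ge0$, $x\in\R^d$, $d\ge1$, $\alpha\ge0$ and $\eps\in(0,1]$. To
$z=(q,p)\in\R^{2d}$ we associate the unitary operator
\[
 \T_za(x)=\eps^{-d/4}a\Big(\frac{x-q}{\sqrt\eps}\Big)e^{ip\cdot(x-q)/\eps}.
\]
The function $\T_za$ is the wave packet, or coherent state, with center
$z$ and profile $a$.

The nonlinearity is strongest when $\alpha=0$. An error of size $\eps$ in
$K*|\psi^\eps|^2$ then changes $\psi^\eps$ at leading order. In this
regime, Carles \cite[Theorem~1.9]{Ca} proved that a sum of two wave
packets keeps its form up to $\O(\sqrt\eps)$ on bounded time intervals,
with coupled centers, envelopes and phases. He assumes seven derivatives
of $V$, of $K$ and of the profiles, whereas three suffice in the linear
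case. We determine the exact regularity that this result requires. We then
show that the number and the separation of the packets play no role, once
Newton's equations are replaced by the Vlasov equation.

For real $s\ge0$, let $\Sigma^s$ be the domain of
$(-\Delta+|y|^2)^{s/2}$. For non-integer $r$, $W^{r,\infty}$ denotes the
H\"older space of order $r$. We use the following hypothesis, with a real
parameter $r\ge3$.

\begin{hyp}\label{hyp}
The functions $V$ and $K$ are real-valued. The functions $V$, $\nabla V$
and $\nabla^2V$ are continuous on $\R_+\times\R^d$, and
\[
 \nabla^2V\in L^\infty\big(\R_+;W^{r-2,\infty}(\R^d)\big),\qquad
 K\in W^{r,\infty}(\R^d).
\]
\end{hyp}

\subsection{Separated wave packets}\label{sec:sep}
Let $N\ge1$, let $z_{10},\dots,z_{N0}\in\R^{2d}$ be distinct, and suppose
\begin{equation}\label{eq:data}
 \psi^\eps(0)=\sum_{j=1}^N\T_{z_{j0}}a_j .
\end{equation}
Write $m_j=\|a_j\|_{L^2}^2$ and $q_{jk}=q_j-q_k$. Sums over $k$ run from
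$1$ to $N$ and include $k=j$. The centers $z_j=(q_j,p_j)$ solve
\begin{equation}\label{eq:traj}
 \dot q_j=p_j,\qquad
 \dot p_j=-\nabla V(t,q_j)-\kappa\sum_km_k\nabla K(q_{jk}),\qquad
 z_j(0)=z_{j0}.
\end{equation}
The envelopes solve, with $u_j(0)=a_j$,
\begin{equation}\label{eq:env}
 i\d_tu_j+\frac12\Delta u_j
 =Q_ju_j+\frac\kappa2\sum_k\big(\nabla^2K(q_{jk}):\Gamma_k\big)u_j,
\end{equation}
where the colon denotes contraction over two indices, and
\begin{align*}
 Q_j(t,y)&=\frac12\langle y,M_jy\rangle
   -\kappa\sum_k\langle\nabla^2K(q_{jk})G_k,y\rangle,
 &G_k&=\int y|u_k|^2dy,\\
 M_j(t)&=\nabla^2V(t,q_j)+\kappa\sum_km_k\nabla^2K(q_{jk}),
 &\Gamma_k&=\int y\otimes y|u_k|^2dy.
\end{align*}
This system has a unique global solution if $a_j\in\Sigma^1$
(\S\ref{sec:env}). Set
\begin{gather*}
 \lambda_j=V(t,q_j)+\kappa\sum_km_kK(q_{jk}),\qquad
 \varphi_j^\eps=e^{iS_j^\eps/\eps}\,\T_{z_j(t)}u_j(t),\\
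 S_j^\eps(t)=\int_0^t\Big(\frac{|p_j|^2}2-\lambda_j
 +\kappa\sqrt\eps\sum_k\nabla K(q_{jk})\cdot G_k\Big)d\tau .
\end{gather*}
For $N=2$ and $\alpha=0$, these are the wave packets of
\cite[Theorem~1.9]{Ca}.

It remains to define the phase shifts. For $Y=(Y_1,\dots,Y_N)\in\R^{Nd}$, let
\[
 (LY)_j=M_jY_j-\kappa m_j\sum_k\nabla^2K(q_{jk})Y_k .
\]
If $\nabla^3V$ and $\nabla^3K$ are continuous, which is automatic when
$r>3$, let
\[
 F_j=\frac12\nabla^3V(t,q_j):\Gamma_j+\frac\kappa2\sum_k\nabla^3K(q_{jk}):
 \big(m_k\Gamma_j+m_j\Gamma_k-2G_j\otimes G_k\big).
\]
Otherwise let $F_j=0$. Define $Y$ and $\theta_j$ by
\begin{equation}\label{eq:theta}
 \ddot Y+LY=-F,\quad Y(0)=\dot Y(0)=0,\qquad
 \theta_j(t)=\int_0^t\sum_k\nabla K(q_{jk})\cdot Y_k\,d\tau .
\end{equation}

\begin{theorem}\label{th:sep}
Let $\alpha\ge0$, $2\le s\le3$ and $3\le r\le4$. Suppose that
Assumption~\ref{hyp} holds and that $a_j\in\Sigma^s$. The solution to
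\eqref{eq:H}, \eqref{eq:data} satisfies, for all $t\ge0$ and
$\eps\in(0,1]$,
\begin{equation}\label{eq:main}
 \Big\|\psi^\eps(t)-\sum_{j=1}^N\varphi_j^\eps(t)e^{i\kappa\theta_j(t)}
 \Big\|_{L^2}
 \le Ce^{Ct}\Big(\eps^{s/6}+\eps^{\alpha+\frac{s-2}2}
 +\eps^{\alpha+\frac{r-3}2}\Big).
\end{equation}
The constant $C$ depends on the profiles only through a bound for their
$\Sigma^s$ norms. If $s=2$, $r=3$ and $\nabla^3V,\nabla^3K$ are continuous,
then the left hand side tends to zero as $\eps\to0$, locally uniformly in
$t$.
\end{theorem}

For $\alpha=0$, the error is $\O(\eps^{\min(s-2,r-3)/2})$. It is
$\O(\sqrt\eps)$ as soon as $(s,r)=(3,4)$, to be compared with $(7,7)$ in
\cite{Ca}. Neither exponent can be improved, even if other phase shifts
are allowed. To state this, set, for $N=2$ and $\vartheta\in\R^2$,
\[
 \mathcal E^\eps(t,\vartheta)=\big\|\psi^\eps(t)
 -\varphi_1^\eps(t)e^{i\vartheta_1}
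 -\varphi_2^\eps(t)e^{i\vartheta_2}\big\|_{L^2}.
\]

\begin{theorem}\label{th:sharp}
Let $d\ge1$, $\alpha=0$, $N=2$, $z_{10}=(0,0)$ and $z_{20}=(e_1,0)$.
\begin{enumerate}
\item Let $V=0$. There is an even kernel $K\in C_c^\infty$ with the
following two properties.
\begin{enumerate}
\item For $2\le s<3$ and any positive function $\gamma$ with
$\gamma(\eps)\to0$ as $\eps\to0$, there are $a_1,a_2\in\Sigma^s$ such that,
for every $\vartheta$, we have
$\mathcal E^\eps(1,\vartheta)\ge\gamma(\eps)\eps^{(s-2)/2}$ along a
sequence $\eps\to0$.
\item There are $a_1,a_2\in\bigcap_{s<2}\Sigma^s$ such that
$\limsup_{\eps\to0}\mathcal E^\eps(1,\vartheta)>0$ for every $\vartheta$.
\end{enumerate}
\item For $3\le r<4$, there are $a_1,a_2\in C_c^\infty$, a time $t>0$, and
$V,K$ satisfying Assumption~\ref{hyp} with $K$ even, such that
\[
 \limsup_{\eps\to0}\ \eps^{-(r-3)/2}\mathcal E^\eps(t,\vartheta)>0
 \quad\text{for every }\vartheta .
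\]
Either one of $V$ and $K$ may be chosen smooth.
\end{enumerate}
\end{theorem}

The case $r=3$ shows that convergence may fail when the third derivatives
are merely bounded.

\subsection{Arbitrary data}
Let $g_0=\pi^{-d/4}e^{-|y|^2/2}$, and $g_k=\sqrt2\,y_kg_0$ for
$1\le k\le d$. Following Keller, Lasser and Ohsawa \cite{KLO}, we associate
to $\psi\in L^2$ the signed phase space density
\begin{equation}\label{eq:mu}
 \mu^\eps[\psi](z)=\frac1{(2\pi\eps)^d}\Big(\big(1+\tfrac d2\big)
 |\langle\psi,\T_zg_0\rangle|^2
 -\frac12\sum_{k=1}^d|\langle\psi,\T_zg_k\rangle|^2\Big).
\end{equation}
It satisfies $\|\mu^\eps[\psi]\|_{L^1}\le(1+d)\|\psi\|_{L^2}^2$. Given
$\psi^\eps(0)\in L^2$, consider the Vlasov equation with datum
$\mu^\eps[\psi^\eps(0)]$, written in terms of its characteristics
$Z_t=(X_t,P_t)$:
\begin{equation}\label{eq:vlasov}
 \left\{\begin{aligned}
 &\dot X_t=P_t,\qquad \dot P_t=-\nabla U(t,X_t),\qquad Z_0(z)=z,\\
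 &U=V+\kappa\Phi,\qquad
 \Phi(t,x)=\int K\big(x-X_t(z)\big)\,\mu^\eps[\psi^\eps(0)](z)\,dz.
 \end{aligned}\right.
\end{equation}
This classical problem has a unique global solution (\S\ref{sec:vlasov}).
Let $\lpsi$ solve the \emph{linear} equation
\[
 i\eps\d_t\lpsi+\frac{\eps^2}2\Delta\lpsi=U\lpsi,\qquad
 \lpsi(0)=\psi^\eps(0).
\]

\begin{theorem}\label{th:gen}
Let $\alpha\ge0$, $3\le r\le5$ and $A>0$, and suppose that
Assumption~\ref{hyp} holds. There exists $C$ such that for all
$\eps\in(0,1]$, all data with $\|\psi^\eps(0)\|_{L^2}\le A$, and all $t\ge0$,
\begin{align}
 \big\|K*|\psi^\eps(t)|^2-\Phi(t)\big\|_{W^{1,\infty}}
 &\le Ce^{Ct}\eps^{\frac{r-1}2},\label{eq:gen1}\\
 \|\psi^\eps(t)-\lpsi(t)\|_{L^2}
 &\le Ce^{Ct}\eps^{\alpha+\frac{r-3}2}.\label{eq:gen2}
\end{align}
For $\alpha=0$ and each $r\in[3,5]$, these powers of $\eps$ are optimal.
\end{theorem}

Now let $\psi^\eps(0)=\sum_{j\in J}\T_{z_{j0}}a_j$, where $J$ is finite or
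countable. The set $J$, the centers and the profiles may all depend on
$\eps$. With $U$ and $Z_t$ as in \eqref{eq:vlasov}, set
$z_j(t)=Z_t(z_{j0})$ and
\begin{gather*}
 i\d_tu_j+\frac12\Delta u_j=\frac12\langle y,\nabla^2U(t,q_j)y\rangle u_j,
 \qquad u_j(0)=a_j,\\
 S_j(t)=\int_0^t\Big(\frac{|p_j|^2}2-U(\tau,q_j)\Big)d\tau,\qquad
 \apsi=\sum_{j\in J}e^{iS_j/\eps}\,\T_{z_j(t)}u_j(t).
\end{gather*}

\begin{theorem}\label{th:many}
Let $\alpha\ge0$ and $3\le r\le5$, and suppose that Assumption~\ref{hyp}
holds.
\begin{enumerate}
\item If $0<s\le3$ and $\sum_j\|a_j\|_{\Sigma^s}\le A$, then for any centers,
\[
 \|\psi^\eps(t)-\apsi(t)\|_{L^2}\le
 Ce^{Ct}\big(\eps^{s/6}+\eps^{\alpha+\frac{r-3}2}\big).
\]
\item If $\sum_j\|a_j\|_{\Sigma^{2d+4}}^2\le A^2$, and each ball of radius
$\sqrt\eps$ contains $z_{j0}$ for at most $n_0$ indices $j$, then
\[
 \|\psi^\eps(t)-\apsi(t)\|_{L^2}\le
 Ce^{Ct}\big(\sqrt\eps+\eps^{\alpha+\frac{r-3}2}\big).
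\]
\end{enumerate}
The constant $C$ depends only on $d,r,s,V,K,A$ and $n_0$.
\end{theorem}

The second case covers every datum in $L^2$. Indeed, take a real
$g\in C_c^\infty((-\pi,\pi)^d)$ with
$\sum_{n\in\Z^d}g(y-n)^2=(2\pi)^{-d}$. By Parseval's identity, the
functions $\T_zg$, $z\in\sqrt\eps\,\Z^{2d}$, form a tight frame
\cite{DGM}. So any $\psi\in L^2$ can be written $\sum_zc_z\T_zg$ with
$\sum_z|c_z|^2=\|\psi\|_{L^2}^2$.

\subsection{Comments}

\subsubsection*{The results}
The threshold $\Sigma^2$ comes from the tail of one profile, which can
reach another packet and change its mass by almost $\eps^{s/2}$. Masses
enter the phases divided by $\eps$. The threshold $C^3$ arises because the
third derivatives displace each center of mass by $\O(\eps)$, and the
other packets feel this displacement in their phases.
Theorem~\ref{th:many} shows that below $\Sigma^2$ only the finite
dimensional description is lost: the solution is still a sum of wave
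packets.

For general $\alpha$, Theorem~\ref{th:sep} gives the rate $\sqrt\eps$ when
$s=3$ and $r=\max(3,4-2\alpha)$. For $\alpha\ge1/2$ this is the regularity
of the linear theory; see also Remark~\ref{rem:half}. All the estimates
give convergence up to times $c\ln(1/\eps)$ whenever the powers of $\eps$
are positive. We do not optimize $c$, we prove optimality only for
$\alpha=0$, and we do not treat singular kernels.

In \cite{Ca}, the phase shifts are defined through a system of
Schr\"odinger equations for a corrector. By uniqueness of the limit, they
coincide with \eqref{eq:theta} when $a_1,a_2\ne0$. From \eqref{eq:theta},
\[
 \theta_j(t)=-\frac{t^3}6\sum_k\nabla K\big(q_{jk}(0)\big)\cdot F_k(0)+o(t^3).
\]
Thus they are nontrivial in general, as asserted in \cite{Ca}. However,
$\ddot\theta_j(0)$ always vanishes, contrary to the computation at the end
of Section~8 there.

\subsubsection*{Comparison with related works}
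For wave packets in the linear case, we refer to \cite{Hag}, and for their
continuous superpositions to \cite{SR}. A single packet with $\alpha=0$
and $\nabla K(0)=0$ is treated in \cite{APPP,CC}, with three derivatives
and constants that grow at least like $e^{e^{Ct}}$. In that case
$\theta_1=0$, and neither of the above obstructions is present. From
\cite{Ca} we take the ansatz, the splitting of $\psi^\eps$ into pieces
driven by the total potential, and the phase space argument for the
rectangle terms. Equations for the moments of the envelopes appear in
\cite{BTS,CC,Ca}. Here they replace both the bootstrap argument and the
second order expansion of \cite{Ca}, which are the source of the loss of
derivatives.

The limit from Hartree to Vlasov has been studied in weak topologies
\cite{LP,GP17}, and in strong ones for regular mixed states
\cite{APPP2,BPSS,LS}. Higher order expansions are given in \cite{PP,AKN}.
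These works concern phase space densities or density operators. We are not
aware of an earlier norm approximation of the wave function for
\eqref{eq:H} with $\alpha=0$ that is uniform on bounded sets of $L^2$. It
needs the potential up to $o(\eps)$, for which we prove an Egorov theorem
with H\"older regularity (Proposition~\ref{prop:egorov}). For smooth
symbols, that statement is due to \cite{KLO} and rests on \cite{BR}.
Egorov theorems with limited regularity in Wasserstein distances, at lower
order in $\eps$, can be found in \cite{GP21,CH}. Our proof uses a
mollification commutator in the spirit of \cite{CET}, and the stability
argument of \cite{BH,Do} for the Vlasov equation.

\subsubsection*{Notations}
We write $a\lesssim b$ or $a=\O(b)$ when $|a|\le Ce^{Ct}b$, with $C$
independent of $t\ge0$, $\eps\in(0,1]$ and $\kappa\in(0,1]$. This relation
is preserved by integration in time and by Gronwall's lemma with bounded
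coefficients. We write $\|\cdot\|$ for the $L^2$ norm and the operator norm,
$D=-i\nabla$, and $\langle y\rangle=(1+|y|^2)^{1/2}$. We fix a real even
function $\chi\in C_c^\infty(\{|\xi|<1/4\})$, equal to $1$ near the origin.

\section{Linear estimates and rectangle terms}

\subsection{The linear equation in a moving frame}
Suppose that $\dot q=p$ and $\dot S=|p|^2/2-\lambda(t)$. A direct
computation shows that $\psi=e^{iS/\eps}\T_{z(t)}u$ solves
$i\eps\d_t\psi+\frac{\eps^2}2\Delta\psi=U\psi$ if and only if
\begin{equation}\label{eq:lin}
 i\d_tu+\frac12\Delta u=Wu,
\end{equation}
with
\begin{equation}\label{eq:frame}
 W(t,y)=\frac1\eps\Big(U\big(t,q+\sqrt\eps y\big)-\lambda
 +\sqrt\eps\,\dot p\cdot y\Big).
\end{equation}

\begin{lemma}\label{lem:lin}
Let $W$ be real, with $W,\nabla W,\nabla^2W$ continuous. Suppose that
$\|\nabla^2W(t)\|_{W^{1,\infty}}\le C$ and $|\nabla W(t,0)|\lesssim1$. Then
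\eqref{eq:lin} defines a unitary propagator on $L^2$. Let
$u(0)=a\in\Sigma^s$, with $0\le s\le3$.
\begin{enumerate}
\item We have $u\in C(\R_+;\Sigma^s)$ and
$\|u(t)\|_{\Sigma^s}\lesssim\|a\|_{\Sigma^s}$. If $W$ is a polynomial in
$y$ of degree at most two, this holds for all $s\ge0$.
\item If $s\ge1$, then $G=\int y|u|^2$ satisfies
$\dot G=\IM\int\bar u\nabla u$ and $\ddot G=-\int\nabla W|u|^2$.
\item Let $\tilde W$ be another such potential, with
$|W-\tilde W|\lesssim\sqrt\eps\langle y\rangle^3+\eta(t)$ and $\eta$
nondecreasing. The corresponding solution with datum $a$ satisfies
\[
 \|u(t)-\tilde u(t)\|\lesssim\eps^{s/6}\|a\|_{\Sigma^s}+\eta(t)\|a\|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $W=\chi(D)W+(1-\chi(D))W$. The first term is smooth in $y$, with
bounded derivatives of all orders at least two. By \cite{Fu}, it generates
a unitary propagator, strongly continuous on each $\Sigma^k$. The second
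term belongs to $L^\infty(\R_+;W^{3,\infty})$, so it is a bounded
perturbation on $\Sigma^k$ for $k\le3$.

Apply $y^\beta\d^\gamma$ to \eqref{eq:lin}, with $|\beta|+|\gamma|=k\le3$.
Since $|\nabla W|\le|\nabla W(t,0)|+C|y|$, the energy estimate gives
\[
 \|u(t)\|_{\Sigma^k}\le C\|a\|_{\Sigma^k}+C\int_0^t\big(
 \|u\|_{\Sigma^k}+e^{C\tau}\|u\|_{\Sigma^{k-1}}\big)d\tau .
\]
For a quadratic $W$, this holds for all $k$. Induction and interpolation
yield (1). Point (2) is a direct computation.

For (3), Duhamel's formula and (1) give the result when $s=3$. In general,
use a spectral projector of $-\Delta+|y|^2$ to write $a=a'+a''$, with
\[
 \|a'\|\le\|a\|,\qquad
 \|a'\|_{\Sigma^3}\le C\eps^{-(3-s)/6}\|a\|_{\Sigma^s},\qquad
 \|a''\|\le C\eps^{s/6}\|a\|_{\Sigma^s}.
\]
Apply the case $s=3$ to $a'$, and unitarity to $a''$.
\end{proof}

Since $K$ is bounded, Picard iteration shows that \eqref{eq:H} is globally
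well-posed in $L^2$, with conserved norm (see \cite{CC}). On bounded sets,
its flow is Lipschitz with constant $e^{Ct/\eps}$. Throughout, we denote
\[
 \Phi^\eps=K*|\psi^\eps|^2,\qquad U^\eps=V+\kappa\Phi^\eps .
\]
Then $\Phi^\eps$ is bounded in $C(\R_+;W^{r,\infty})$, uniformly in $\eps$,
and $\psi^\eps$ solves the linear equation with potential $U^\eps$.

\subsection{Rectangle terms}
The next lemma is a variant of \cite[Proposition~3.1]{Ca}, in which only
two derivatives of the multiplier are used.

\begin{lemma}\label{lem:rect}
Let $s\ge0$, $b\in W^{2,\infty}(\R^d)$ and $\delta=|z-z'|>0$. Then
\[
 |\langle b\,\T_zu,\T_{z'}v\rangle|\le C_s\Big(
 \|b\|_{L^\infty}\Big(\frac{\sqrt\eps}\delta\Big)^s
 +\|\nabla^2b\|_{L^\infty}\Big(\frac\eps\delta\Big)^2\Big)
 \|u\|_{\Sigma^s}\|v\|_{\Sigma^s}.
\]
\end{lemma}

\begin{proof}
If $|q-q'|\ge\delta/2$, every $x$ is at distance at least $\delta/4$ from
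$q$ or from $q'$. We conclude by the Cauchy--Schwarz inequality, since
\[
 \|\T_zu\|_{L^2(|x-q|\ge\delta/4)}\le(4\sqrt\eps/\delta)^s\||y|^su\|.
\]
Otherwise $|p-p'|\ge\delta/2$. Let $\Pi$ and $\Pi'$ be the Fourier
projectors on $|\eps\xi-p|\le\delta/8$ and $|\eps\xi-p'|\le\delta/8$. We have
$\|(1-\Pi)\T_zu\|\le(8\sqrt\eps/\delta)^s\||D|^su\|$, and likewise for
$(1-\Pi')\T_{z'}v$. The low frequency part $b_0=\chi(\eps D/\delta)b$
satisfies $\Pi'b_0\Pi=0$. Finally,
$\|b-b_0\|_{L^\infty}\le C(\eps/\delta)^2\|\nabla^2b\|_{L^\infty}$.
\end{proof}

\section{Convergence for separated wave packets}\label{sec:proofsep}

We prove Theorem~\ref{th:sep}. Until \S\ref{sec:limit}, only the case $r=3$
of Assumption~\ref{hyp} is used.

\subsection{The envelope equations}\label{sec:env}
By Lemma~\ref{lem:lin}(2), the first moments of any solution to
\eqref{eq:env} in $C(\R_+;\Sigma^1)$ satisfy
\begin{equation}\label{eq:G}
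 \ddot G+LG=0,\qquad G_j(0)=\int y|a_j|^2,\qquad
 \dot G_j(0)=\IM\int\bar a_j\nabla a_j .
\end{equation}
This determines $Q_j$, hence $|u_j|$, hence $u_j$. Conversely, define $G$ by
\eqref{eq:G}, and let $v_j$ solve \eqref{eq:lin} with potential $Q_j$ and
datum $a_j$. The functions $\int y|v_j|^2$ and $G_j$ solve the same Cauchy
problem
\[
 \ddot f+M_jf=\kappa m_j\sum_k\nabla^2K(q_{jk})G_k,
\]
so they coincide. With $\Gamma_k=\int y\otimes y|v_k|^2$, the solution to
\eqref{eq:env} is therefore
\begin{equation}\label{eq:uv}
 u_j=v_j\exp\Big(-\frac{i\kappa}2\int_0^t\sum_k
 \nabla^2K(q_{jk}):\Gamma_k\,d\tau\Big).
\end{equation}
Since $L$ is bounded, $|G|\lesssim1$, and so $\|v_j\|_{\Sigma^s}\lesssim1$.

\subsection{Uniform bounds}
Write $\psi^\eps=\sum_j\psi_j^\eps$, where $\psi_j^\eps$ solves the linear
equation with potential $U^\eps$ and datum $\T_{z_{j0}}a_j$. Then
$\|\psi_j^\eps\|^2=m_j$, and
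\[
 \Phi^\eps=\sum_kK*|\psi_k^\eps|^2+R^\eps,\qquad
 R^\eps=\sum_{j\ne k}K*\big(\psi_j^\eps\overline{\psi_k^\eps}\big).
\]
Let $z_j^\eps$ be the classical trajectory for the potential $U^\eps$
issued from $z_{j0}$. In this frame, with $\lambda=U^\eps(t,q_j^\eps)$, the
potential \eqref{eq:frame} satisfies $\nabla W(t,0)=0$. By
Lemma~\ref{lem:lin},
\begin{equation}\label{eq:apriori}
 \big\|\T_{z_j^\eps(t)}^{-1}\psi_j^\eps(t)\big\|_{\Sigma^s}\lesssim1 .
\end{equation}
All the $z_j^\eps$ are integral curves of one uniformly Lipschitz vector
field. Hence $|z_j^\eps-z_k^\eps|^{-1}\lesssim1$ for $j\ne k$.
Lemma~\ref{lem:rect}, with $b=K(x-\cdot)$ and $b=\nabla K(x-\cdot)$, gives
\begin{equation}\label{eq:rho}
 \varrho(t):=\frac1\eps\sup_{\tau\le t}\|R^\eps(\tau)\|_{W^{1,\infty}}
 \lesssim\eps^{(s-2)/2}.
\end{equation}

When $s=2$, we have moreover $\varrho(t)\to0$ for each $t$. To see this,
split $a_j=a_j'+a_j''$, with $a_j'\in\Sigma^3$ and
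$\|a_j''\|_{\Sigma^2}\le\delta$. Split $\psi_j^\eps$ accordingly, keeping
the potential $U^\eps$. The same argument gives
$\varrho\lesssim C_\delta\sqrt\eps+\delta$, and $\delta>0$ is arbitrary.

From \eqref{eq:apriori} and \eqref{eq:rho}, uniformly in $x$,
\[
 \nabla\Phi^\eps(t,x)=\sum_km_k\nabla K(x-q_k^\eps)+\O(\sqrt\eps).
\]
So the $z_j^\eps$ solve \eqref{eq:traj} up to $\O(\sqrt\eps)$, and
$|z_j^\eps-z_j|\lesssim\sqrt\eps$. In particular,
\begin{equation}\label{eq:force}
 |\nabla U^\eps(t,q_j)+\dot p_j|\lesssim\sqrt\eps .
\end{equation}

We now pass to the frame $z_j$, and define $u_j^\eps$ by
\[
 \psi_j^\eps=e^{iS_j^0/\eps}\,\T_{z_j(t)}u_j^\eps,\qquad
 S_j^0=\int_0^t\Big(\frac{|p_j|^2}2-\lambda_j\Big)d\tau .
\]
It solves \eqref{eq:lin} with the potential
\begin{equation}\label{eq:Wj}
\begin{aligned}
 W_j={}&\frac1\eps\Big(V(t,q_j+\sqrt\eps y)-V(t,q_j)
 -\sqrt\eps\nabla V(t,q_j)\cdot y\Big)
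 +\frac\kappa\eps R^\eps(t,q_j+\sqrt\eps y)\\
 &+\frac\kappa\eps\sum_k\int\Big(K\big(q_{jk}+\sqrt\eps(y-y')\big)
 -K(q_{jk})-\sqrt\eps\nabla K(q_{jk})\cdot y\Big)|u_k^\eps(y')|^2dy'.
\end{aligned}
\end{equation}
By \eqref{eq:frame} and \eqref{eq:force}, Lemma~\ref{lem:lin} applies to
$W_j$. Therefore $\|u_j^\eps\|_{\Sigma^s}\lesssim1$.

\subsection{Centers of mass and envelopes}
Let $G_j^\eps$ and $\Gamma_j^\eps$ be the first and second moments of
$|u_j^\eps|^2$. For a function $f$ with bounded second derivatives, set
\[
 \rho^\eps[f](q,y)=\frac1\eps\Big(f(q+\sqrt\eps y)-f(q)
 -\sqrt\eps\,y\cdot\nabla f(q)\Big),
 \qquad|\rho^\eps[f](q,y)|\le C|y|^2 .
\]
For a family $f=(f_1,\dots,f_N)$ in $\Sigma^1$, set
\begin{align*}
 F_j^\eps[f]={}&\int\rho^\eps[\nabla V](q_j,y)|f_j(y)|^2dy\\
 &+\kappa\sum_k\iint\rho^\eps[\nabla K](q_{jk},y-y')
 |f_j(y)|^2|f_k(y')|^2dy\,dy'.
\end{align*}
Differentiating \eqref{eq:Wj} in $y$ and using Lemma~\ref{lem:lin}(2), we
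find
\[
 \ddot G^\eps+LG^\eps=-\sqrt\eps F^\eps[u^\eps]+\O(\kappa\sqrt\eps\varrho).
\]
In view of \eqref{eq:G}, the function $Y^\eps=(G^\eps-G)/\sqrt\eps$ solves
\begin{equation}\label{eq:Yeps}
 \ddot Y^\eps+LY^\eps=-F^\eps[u^\eps]+\O(\kappa\varrho),\qquad
 Y^\eps(0)=\dot Y^\eps(0)=0 .
\end{equation}
The right hand side is $\O(1)$, so $|Y^\eps|\lesssim1$.

Next, expand \eqref{eq:Wj} to second order. The third moments of
$|u_k^\eps|^2$ are $\O(1)$, and $G^\eps=G+\O(\sqrt\eps)$. Hence
\[
 W_j=Q_j-\dot\beta_j^\eps
 +\O\big(\sqrt\eps\langle y\rangle^3+\kappa\varrho\big),
\]
where
\[
 \beta_j^\eps(t)=\kappa\int_0^t\sum_k\Big(\frac1{\sqrt\eps}
 \nabla K(q_{jk})\cdot G_k^\eps
 -\frac12\nabla^2K(q_{jk}):\Gamma_k^\eps\Big)d\tau .
\]
Let $\eta=\eps^{s/6}+\kappa\varrho$. Lemma~\ref{lem:lin}(3) yields
\begin{equation}\label{eq:envconv}
 \big\|e^{-i\beta_j^\eps}u_j^\eps-v_j\big\|\lesssim\eta .
\end{equation}
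Both functions are $\O(1)$ in $\Sigma^2$, so the Cauchy--Schwarz inequality
gives
\[
 \int\langle y\rangle^2\big||u_j^\eps|^2-|v_j|^2\big|\,dy\lesssim\eta .
\]
Thus $\Gamma^\eps=\Gamma+\O(\eta)$ and $F^\eps[u^\eps]=F^\eps[v]+\O(\eta)$.
We insert this into $\beta_j^\eps$ and \eqref{eq:Yeps}, and recall
\eqref{eq:uv} and the definition of $S_j^\eps$. We obtain
\begin{equation}\label{eq:inter}
 \Big\|\psi^\eps-\sum_j\varphi_j^\eps e^{i\kappa\theta_j^\eps}\Big\|
 \lesssim\eta,\qquad
 \theta_j^\eps(t):=\int_0^t\sum_k\nabla K(q_{jk})\cdot Y_k^\eps\,d\tau,
\end{equation}
together with
\begin{equation}\label{eq:Yeps2}
 \ddot Y^\eps+LY^\eps=-F^\eps[v]+\O(\eta).
\end{equation}

\subsection{Limiting phase shifts}\label{sec:limit}
If $r>3$, then for $f=\nabla V$ or $f=\nabla K$,
\[
 \Big|\rho^\eps[f](q,y)-\frac12\nabla^2f(q):y\otimes y\Big|
 \le C\eps^{(r-3)/2}|y|^{r-1}.
\]
Since $r-1\le2s$, this gives $|F^\eps[v]-F|\lesssim\eps^{(r-3)/2}$. The
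same bound is trivial for $r=3$. Comparing \eqref{eq:Yeps2} with
\eqref{eq:theta}, we infer
\[
 |\theta_j^\eps-\theta_j|\lesssim\eta+\eps^{(r-3)/2}.
\]
With \eqref{eq:inter} and \eqref{eq:rho}, this proves \eqref{eq:main}.

Finally, let $s=2$ and $r=3$, with continuous third derivatives. If
$\alpha>0$, convergence follows from \eqref{eq:main}. If $\alpha=0$, then
$q_j$ and $v_j$ do not depend on $\eps$. By dominated convergence,
$F^\eps[v]\to F$ in $L^1_{\rm loc}(\R_+)$. We have also seen that
$\eta\to0$. So $\theta_j^\eps\to\theta_j$ locally uniformly, and
\eqref{eq:inter} completes the proof of Theorem~\ref{th:sep}.

\begin{remark}\label{rem:half}
For $\alpha=1/2$, \cite[Theorem~1.5]{Ca} uses the uncoupled trajectories,
$\dot p_j=-\nabla V(t,q_j)$, and assumes five derivatives. That statement
also holds with $s=r=3$. Indeed, define $u_j^\eps$ as above with these
trajectories. Then $\nabla W_j(t,0)=\nabla\Phi^\eps(t,q_j)$ is bounded, so
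$\|u_j^\eps\|_{\Sigma^3}\lesssim1$. By \eqref{eq:rho},
\[
 W_j=\frac12\langle y,\nabla^2V(t,q_j)y\rangle
 +\sum_k\nabla K(q_{jk})\cdot(m_ky-G_k^\eps)
 +\O\big(\sqrt\eps\langle y\rangle^3\big).
\]
Remove the terms $G_k^\eps$ by a gauge transform. By
Lemma~\ref{lem:lin}(3), the result is within $\O(\sqrt\eps)$ of the
solution $\tilde u_j$ for the remaining quadratic potential. Hence
$G_k^\eps=\int y|\tilde u_k|^2+\O(\sqrt\eps)$, and the gauge factor is that
of \cite{Ca} up to $\O(\sqrt\eps)$.
\end{remark}

\section{Convergence for arbitrary data}

In this section $3\le r\le5$.

\subsection{Quantization}
Let $\Op$ be the semiclassical Weyl quantization. Set
\[
 w(z)=\pi^{-d}(1+d-|z|^2)e^{-|z|^2},\qquad
 w_\eps(z)=\eps^{-d}w(z/\sqrt\eps),\qquad b^\flat=b*w_\eps .
\]
The Fourier transform of $w$ is
$(1+|\zeta|^2/4)e^{-|\zeta|^2/4}=1+\O(|\zeta|^4)$. So $b^\flat=b$ for
polynomials of degree at most three. By \cite[\S3]{KLO}, $\mu^\eps[\psi]$
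is the convolution of the Wigner function of $\psi$ with $w_\eps$. In other
words,
\[
 \int b\,\mu^\eps[\psi]\,dz=\langle\mathcal Q(b)\psi,\psi\rangle,\qquad
 \mathcal Q(b):=\Op(b^\flat).
\]
Applying Plancherel's theorem in the variable $p$ in \eqref{eq:mu}, we also
have
\begin{equation}\label{eq:Qrep}
 \mathcal Q(b)=\sum_{k=0}^dc_k\int g_{k,q}\,b(q,\eps D)\,g_{k,q}\,dq .
\end{equation}
Here $c_0=1+d/2$, $c_k=-1/2$ for $k\ge1$, and $g_{k,q}$ is the
multiplication by $\T_{(q,0)}g_k$. Note that
$\int\|g_{k,q}\psi\|^2dq=\|\psi\|^2$.

We use the Calder\'on--Vaillancourt theorem \cite{CV} in the following
rescaled form. If $|\d^\gamma c(x,x',p)|\le C_\gamma\eps^{-|\gamma|/2}$ for
all $\gamma$, then the operator with kernel
$(2\pi\eps)^{-d}\int e^{i(x-x')\cdot p/\eps}c(x,x',p)\,dp$ is bounded on
$L^2$, uniformly in $\eps$. Rough terms are handled by the next lemma.

\begin{lemma}\label{lem:band}
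Let $f\in L^\infty(\R^d)$ have its spectrum in $\{|\xi|\le\Lambda\}$, and
let $b\in W^{1,\infty}(\R^{2d})$. Then
\[
 \|[f,\mathcal Q(b)]\|\le C\eps\Lambda\|f\|_{L^\infty}\|\nabla b\|_{L^\infty}.
\]
\end{lemma}

\begin{proof}
Since $f$ commutes with $g_{k,q}$, \eqref{eq:Qrep} reduces the claim to the
same bound for $[f,c(\eps D)]$, where $c=b(q,\cdot)$. For $n\in\Z^d$, let
$\Pi_n$ be the Fourier projector on the cube $\Lambda(n+[0,1)^d)$. The block
$\Pi_n[f,c(\eps D)]\Pi_{n'}$ vanishes unless $|n-n'|_\infty\le2$. In the
remaining blocks we may replace $c$ by $c-c(\eps\Lambda n)$, which is
bounded by $C\eps\Lambda\|\nabla c\|_{L^\infty}$ on both rescaled cubes.
There are at most $5^d$ nonzero diagonals of blocks, and the lemma follows.
\end{proof}

\subsection{An Egorov theorem with H\"older regularity}
In this subsection, $U$ is any potential with the properties required of
$V$ in Assumption~\ref{hyp}. Constants depend on $U$ only through the norm
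appearing there. Let
\[
 H=-\frac{\eps^2}2\Delta+U,\qquad\Xi(t,q,p)=\big(p,-\nabla U(t,q)\big),
\]
and let $Z_{t,\tau}$ be the flow of $\Xi$ from time $\tau$ to time $t$.

\begin{lemma}\label{lem:comm}
For $b\in W^{r-1,\infty}(\R^{2d})$, in the sense of quadratic forms on
$\Sigma^2$,
\[
 \Big\|\frac i\eps[H,\mathcal Q(b)]-\mathcal Q(\Xi\cdot\nabla b)\Big\|
 \le C\eps^{(r-1)/2}\|b\|_{W^{r-1,\infty}} .
\]
\end{lemma}

\begin{proof}
Both forms are continuous on $\Sigma^2$, so we may work with Schwartz
functions. Assume $\|b\|_{W^{r-1,\infty}}=1$. Set
\[
 U^\natural=\chi(\sqrt\eps D)U,\qquad
 H^\natural=-\frac{\eps^2}2\Delta+U^\natural,\qquad
 \Xi^\natural=(p,-\nabla U^\natural).
\]

\emph{High frequencies.} We have $U-U^\natural=\sum_{n\ge0}U_n$, where
\[
 U_n=\big(\chi(2^{-n-1}\sqrt\eps D)-\chi(2^{-n}\sqrt\eps D)\big)U .
\]
All the moments of the convolution kernel vanish, so Taylor's formula gives
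$\|U_n\|_{L^\infty}\le C(2^{-n}\sqrt\eps)^r$. By Lemma~\ref{lem:band} with
$\Lambda=2^n/\sqrt\eps$,
\[
 \frac1\eps\big\|[U-U^\natural,\mathcal Q(b)]\big\|
 \le C\sum_{n\ge0}(2^{-n}\sqrt\eps)^{r-1}\le C\eps^{(r-1)/2}.
\]

\emph{Low frequencies.} With $\bar x=(x+x')/2$, Taylor's formula reads
\[
 U^\natural(x)-U^\natural(x')=\nabla U^\natural(\bar x)\cdot(x-x')
 +\sum_{|\beta|=3}(x-x')^\beta c_\beta(x,x'),
\]
where $c_\beta$ is a weighted average of $\d^\beta U^\natural$ on $[x,x']$.
The commutator with the Laplacian is given exactly by the Poisson bracket.
Integrating by parts in $p$, we see that
$\frac i\eps[H^\natural,\Op(b^\flat)]-\Op(\Xi^\natural\cdot\nabla b^\flat)$
has an amplitude which is a linear combination of the terms
\[
 \eps^2c_\beta(x,x')\,\d_p^\beta b^\flat(\bar x,p),\qquad|\beta|=3 .
\]
Since $\nabla^3U$ is bounded,
$|\d^\gamma c_\beta|\le C_\gamma\eps^{-|\gamma|/2}$. If $r<4$, then
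$b\in W^{2,\infty}$ gives
$|\d^\gamma\d_p^\beta b^\flat|\le C_\gamma\eps^{-(1+|\gamma|)/2}$. If
$r\ge4$, then $b\in W^{3,\infty}$ gives
$|\d^\gamma\d_p^\beta b^\flat|\le C_\gamma\eps^{-|\gamma|/2}$. So the norm
of this operator is at most $C\eps^{3/2}$ in the first case and $C\eps^2$ in
the second. In both cases it is at most $C\eps^{(r-1)/2}$.

\emph{The mollification commutator.} Extend $\natural$ to functions on
$\R^{2d}$ as the multiplier $\chi(\sqrt\eps D_q)\chi(\sqrt\eps D_p)$, which
preserves all polynomials. It remains to estimate $\Op(B(\Xi,\nabla b))$,
where
\[
 B(\Xi_1,\Xi_2)=(\Xi_1\cdot\Xi_2)^\flat-\Xi_1^\natural\cdot\Xi_2^\flat .
\]
The bilinear expression $B$ vanishes if $\Xi_1$ is constant. It also
vanishes if $\Xi_1$ and $\Xi_2$ are polynomials whose degrees add up to at
most three. Moreover, if $|\Xi_i(z)|\le|z-z_0|^{\sigma_i}$ for all $z$,
then letting the derivatives fall on the kernels gives
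\begin{equation}\label{eq:B}
 |\d^\gamma B(\Xi_1,\Xi_2)(z_0)|\le
 C_\gamma\,\eps^{(\sigma_1+\sigma_2-|\gamma|)/2}.
\end{equation}
Fix $z_0$, and write Taylor expansions at $z_0$:
\[
 \Xi=\Xi(z_0)+\pi_1+\omega_1,\qquad\nabla b=\pi_2+\omega_2 .
\]
The polynomials $\pi_i$ have bounded coefficients, $\pi_1(z_0)=0$, and
\[
 |\omega_1|\le C|z-z_0|^{r-1},\qquad|\omega_2|\le C|z-z_0|^{r-2}.
\]
Then
\[
 B(\Xi,\nabla b)=B(\omega_1,\nabla b)+B(\pi_1,\omega_2)+B(\pi_1,\pi_2).
\]
After splitting $\pi_i$ into monomials, \eqref{eq:B} applies to the first
two terms with $\sigma_1+\sigma_2\ge r-1$. In the last term, only pairs of
total degree at least $4\ge r-1$ contribute. Therefore
\[
 |\d^\gamma B(\Xi,\nabla b)|\le C_\gamma\eps^{(r-1-|\gamma|)/2}
\]
on $\R^{2d}$, and the Calder\'on--Vaillancourt theorem ends the proof.
\end{proof}

\begin{proposition}\label{prop:egorov}
Let $\psi\in C(\R_+;L^2)$ solve $i\eps\d_t\psi=H\psi$, and let
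$b\in W^{r-1,\infty}(\R^{2d})$. Then
\[
 \Big|\int b\,\mu^\eps[\psi(t)]-\int(b\circ Z_{t,0})\,\mu^\eps[\psi(0)]\Big|
 \lesssim\eps^{(r-1)/2}\|b\|_{W^{r-1,\infty}}\|\psi(0)\|^2 .
\]
If $b$ depends only on $q$, the first integral may be replaced by
$\int b|\psi(t)|^2$.
\end{proposition}

\begin{proof}
By density, we may assume $\psi(0)\in\Sigma^2$. Then
$\psi\in C(\R_+;\Sigma^2)\cap C^1(\R_+;L^2)$, and
$\langle z\rangle\mu^\eps[\psi]$ is integrable. Since $\nabla\Xi$ is bounded
in $W^{r-2,\infty}$, the variational equations and Gronwall's lemma give
$\|\nabla Z_{t,\tau}\|_{W^{r-2,\infty}}\lesssim1$ for $0\le\tau\le t$. So
$b_\tau=b\circ Z_{t,\tau}$ satisfies
\[
 \|b_\tau\|_{W^{r-1,\infty}}\lesssim\|b\|_{W^{r-1,\infty}},\qquad
 \d_\tau b_\tau+\Xi\cdot\nabla b_\tau=0 .
\]
Consequently,
\[
 \frac d{d\tau}\langle\mathcal Q(b_\tau)\psi(\tau),\psi(\tau)\rangle
 =\Big\langle\Big(\frac i\eps[H,\mathcal Q(b_\tau)]
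 -\mathcal Q(\Xi\cdot\nabla b_\tau)\Big)\psi(\tau),\psi(\tau)\Big\rangle .
\]
Integrate over $[0,t]$ and use Lemma~\ref{lem:comm}. If $b=b(q)$, then
$\mathcal Q(b)$ is the multiplication by $b^\flat$. Since $r-1\le4$, we have
$\|b^\flat-b\|_{L^\infty}\le C\eps^{(r-1)/2}\|b\|_{W^{r-1,\infty}}$.
\end{proof}

\subsection{Proof of the estimates in Theorem~\ref{th:gen}}\label{sec:vlasov}
Write $\mu=\mu^\eps[\psi^\eps(0)]$. Let $\mathcal X$ be the set of real
functions $\phi\in C(\R_+;W^{1,\infty})$ such that
\[
 \|\nabla^2\phi(t)\|_{L^\infty}\le(1+d)A^2\|\nabla^2K\|_{L^\infty}
 \quad\text{for all }t\ge0 .
\]
For $\phi\in\mathcal X$, let $(X_t^\phi,P_t^\phi)$ be the classical flow for
the potential $V+\kappa\phi$, and set
\[
 \mathcal M\phi(t,x)=\int K\big(x-X_t^\phi(z)\big)\mu(z)\,dz .
\]
Since $\|\mu\|_{L^1}\le(1+d)A^2$, the map $\mathcal M$ sends $\mathcal X$
into itself. By Gronwall's lemma for the characteristics,
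\begin{equation}\label{eq:volterra}
 \|(\mathcal M\phi_1-\mathcal M\phi_2)(t)\|_{W^{1,\infty}}\le
 C\int_0^te^{C(t-\tau)}\|(\phi_1-\phi_2)(\tau)\|_{W^{1,\infty}}d\tau .
\end{equation}
The sign of $\mu$ plays no role here. Picard iteration gives a unique fixed
point $\Phi\in\mathcal X$, which solves \eqref{eq:vlasov}. It is bounded in
$W^{r,\infty}$, uniformly in $t$ and $\eps$.

The exact potential $\Phi^\eps$ also belongs to $\mathcal X$. Apply
Proposition~\ref{prop:egorov} to $U^\eps$, with $b=K(x-\cdot)$ and
$b=\nabla K(x-\cdot)$. This gives
\[
 \|(\Phi^\eps-\mathcal M\Phi^\eps)(t)\|_{W^{1,\infty}}
 \lesssim\eps^{(r-1)/2}.
\]
Now \eqref{eq:gen1} follows from \eqref{eq:volterra} and Gronwall's lemma.
Finally, Duhamel's formula yields
\[
 \|\psi^\eps(t)-\lpsi(t)\|\le\frac{\kappa A}\eps
 \int_0^t\|(\Phi^\eps-\Phi)(\tau)\|_{L^\infty}d\tau,
\]
hence \eqref{eq:gen2}. Optimality is proved in \S\ref{sec:optgen}.

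\subsection{Proof of Theorem~\ref{th:many}}
Let $\pi_j(t,\cdot)$ be the second order Taylor polynomial of $U(t,\cdot)$
at $q_j(t)$. By \eqref{eq:frame}, the function
$\varphi_j=e^{iS_j/\eps}\T_{z_j(t)}u_j$ solves the linear equation with
potential $\pi_j$. Moreover,
\[
 \rho_j(t,y):=\eps^{-3/2}(U-\pi_j)(t,q_j+\sqrt\eps y)
 \quad\text{satisfies}\quad|\rho_j|\le C|y|^3 .
\]
In case (1), we have $\|\psi^\eps(0)\|\le CA$. Applying
Lemma~\ref{lem:lin}(3) to each packet and summing gives
$\|\lpsi-\apsi\|\lesssim\eps^{s/6}$. We conclude by \eqref{eq:gen2}.

In case (2), let $\ell=2d+1$. The flow $Z_t$ is bi-Lipschitz, with
$|z_{j0}-z_{k0}|\lesssim|z_j(t)-z_k(t)|$. Lemma~\ref{lem:rect} with $b=1$
and the Cauchy--Schwarz inequality give
\[
 |\langle\T_{z_j(t)}f_j,\T_{z_k(t)}f_k\rangle|\lesssim
 \Big\langle\frac{z_{j0}-z_{k0}}{\sqrt\eps}\Big\rangle^{-\ell}
 \|f_j\|_{\Sigma^\ell}\|f_k\|_{\Sigma^\ell}.
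\]
The sum of these weights over $k$ is at most $Cn_0$. By Schur's test,
\begin{equation}\label{eq:bessel}
 \Big\|\sum_j\T_{z_j(t)}f_j\Big\|^2\lesssim\sum_j\|f_j\|_{\Sigma^\ell}^2 .
\end{equation}
At $t=0$ this estimate does not involve $U$, and it gives
$\|\psi^\eps(0)\|\le CA$. So Theorem~\ref{th:gen} applies, and all the
series below converge in $L^2$. By Lemma~\ref{lem:lin}(1),
$\sum_j\|u_j\|_{\Sigma^{\ell+3}}^2\lesssim1$.

The function $\apsi$ solves the linear equation with potential $U$, up to
the source $\sum_j(\pi_j-U)\varphi_j$. Since $\chi(D)$ preserves
polynomials, this source equals
\[
 (U^\natural-U)\apsi-\eps^{3/2}\sum_je^{iS_j/\eps}\,
 \T_{z_j(t)}\big((\chi(D)\rho_j)\,u_j\big).
\]
We have $\|U^\natural-U\|_{L^\infty}\le C\eps^{3/2}$, and
$|\d^\gamma\chi(D)\rho_j|\le C_\gamma\langle y\rangle^3$ for all $\gamma$.
By \eqref{eq:bessel}, the source is $\O(\eps^{3/2})$ in $L^2$. Duhamel's
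formula gives $\|\lpsi-\apsi\|\lesssim\sqrt\eps$, and \eqref{eq:gen2}
completes the proof.

\section{Optimality}

In this section $\alpha=0$ and $0\le t\le1$. We fix a function
$g\in C_c^\infty(\{|y|<1/4\})$ with $\|g\|=1$.

\subsection{Regularity of the profiles}
We prove Theorem~\ref{th:sharp}(1). Let $K\in C_c^\infty$ be even, equal to
$1$ near $0$ and to $0$ near $\pm e_1$. For any profiles in $\Sigma^1$, the
centers are at rest, $\theta_j=0$, and
\[
 \varphi_j^\eps(t)=e^{-itm_j/\eps}e^{i\eps t\Delta/2}\,\T_{z_{j0}}a_j .
\]
We take
\[
 a_2=g,\qquad a_1=g+\sum_{n\ge1}\eta_n\,g\big(\cdot-e_1/\sqrt{\eps_n}\big),
\]
where $0\le\eta_n\le\eps_n$, $\eps_1\le1/4$ and $\eps_{n+1}\le\eps_n/4$. The
terms of $a_1$ have disjoint supports. Let $b_n$ be the sum of $g$ and of
the terms of index less than $n$. For $\eps=\eps_n$, the term of index $n$
lies exactly on the second packet:
\[
 \psi^\eps(0)=\T_{z_{10}}b_n+(1+\eta_n)\T_{z_{20}}g+f_n,\qquad
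 \|f_n\|\le2\eps_{n+1}.
\]

Apply Theorem~\ref{th:sep} with $(s,r)=(3,4)$ to the profiles $b_n$ and
$(1+\eta_n)g$. The error at time $1$ is at most $C_n\sqrt\eps$, where $C_n$
depends only on $b_n$. We choose the sequence inductively, so small that
\[
 C_n\le|\ln\eps_n|,\qquad e^{C/\eps_n}\eps_{n+1}\le\eps_n,
\]
where $e^{C/\eps}$ is the Lipschitz constant of the flow of \eqref{eq:H}.
Then $f_n$ changes $\psi^{\eps_n}(1)$ by $\O(\eps_n)$. The functions
$\T_{z_{10}}b_n$ and $\T_{z_{20}}g$ are orthogonal. So for $\eps=\eps_n$,
with $\varphi_j^\eps$ built from $(a_1,a_2)$,
\[
 \langle\psi^\eps(1),\varphi_2^\eps(1)\rangle
 =(1+\eta_n)e^{-i(2\eta_n+\eta_n^2)/\eps_n}
 +\O\big(\sqrt{\eps_n}|\ln\eps_n|\big),
\]
while $|\langle\varphi_1^\eps(1),\varphi_2^\eps(1)\rangle|=\eta_n$. Testing
the error against $\varphi_2^\eps(1)$, we obtain
\begin{equation}\label{eq:lower}
 \mathcal E^{\eps_n}(1,\vartheta)\ge
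 \big|e^{-2i\eta_n/\eps_n}-e^{i\vartheta_2}\big|
 -C\sqrt{\eps_n}|\ln\eps_n| .
\end{equation}
Note also that
$\|a_1\|_{\Sigma^s}\le C\big(1+\sum_n\eta_n\eps_n^{-s/2}\big)$.

For (a), we may assume $\gamma(\eps)\ge1/|\ln\eps|$. We require in addition
$\gamma(\eps_n)\le2^{-n}$, and take $\eta_n=\gamma(\eps_n)\eps_n^{s/2}$.
Then $a_1\in\Sigma^s$. If $e^{i\vartheta_2}=1$, the right hand side of
\eqref{eq:lower} is equivalent to $2\gamma(\eps_n)\eps_n^{(s-2)/2}$, because
$s<3$. Otherwise it has a positive limit. This proves (a).

For (b), take $\eta_n=\eps_n$ for odd $n$, and $\eta_n=0$ for even $n$. Then
$a_1\in\Sigma^s$ for all $s<2$. The factor $e^{-2i\eta_n/\eps_n}$ alternates
between $e^{-2i}$ and $1$, which proves (b).

\subsection{Regularity of the potentials}
For $3\le r\le5$, let $k(\xi)=\xi^{r-1+i}$ for $\xi>0$, and $k(\xi)=0$ for
$\xi\le0$. Choose a real function $h$, supported in $[-1/2,1/2]$ and smooth
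outside the origin, with $h'=\RE k$ on $[-1/4,1/4]$. Then
$h\in W^{r,\infty}(\R)$ and $h'(0)=h''(0)=0$. For any $\sigma\ge r-1$,
\begin{equation}\label{eq:h}
 h'(\sqrt\eps\xi)=\RE\big(\eps^{(r-1+i)/2}k(\xi)\big)
 +\O\big(|\sqrt\eps\xi|^\sigma\big).
\end{equation}

We prove Theorem~\ref{th:sharp}(2), so now $r<4$. Let $V_0$ and $K_0$ be
smooth compactly supported functions of the single variable $x_1$. We
require that $K_0$ be even, equal to $0$ near $0$ and to $|x_1|$ near
$\pm1$, and that $V_0'=1$ near $0$ and $V_0'=-1$ near $1$. Consider either
of the choices
\begin{align*}
 &V=V_0+h(x_1),&&K=K_0;\tag{A}\\
 &V=V_0,&&K=K_0+h(1+x_1)+h(1-x_1).\tag{B}
\end{align*}
Take $a_1=g(\cdot-e_1)$ and $a_2=g$. In both cases the centers are at rest,
$M_j=0$, $L=0$ and $v_j=e^{it\Delta/2}a_j$. For small $\eps$, the functions
$\varphi_1^\eps$ and $\varphi_2^\eps$ are orthogonal.

We use \eqref{eq:inter} and \eqref{eq:Yeps2} with $s=3$, so that
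$\eta\lesssim\sqrt\eps$. Since $\nabla K(0)=0$ and $\nabla K(q_{21})=e_1$,
\[
 \theta_2^\eps(t)=-\frac12\int_0^t(t-\tau)^2\,e_1\cdot F_1^\eps[v](\tau)\,d\tau
 +\O(\sqrt\eps).
\]
If $f$ is bounded and constant near $q$, then
$|\rho^\eps[f](q,y)|\le C\sqrt\eps|y|^3$. So up to $\O(\sqrt\eps)$, only the
term $h(x_1)$ in case (A), or $h(1+x_1)$ in case (B), contributes to
$F_1^\eps[v]$. By \eqref{eq:h} with $\sigma=3$,
\[
 e_1\cdot F_1^\eps[v](t)=\RE\big(\eps^{(r-3+i)/2}c(t)\big)+\O(\sqrt\eps),
\]
where, in cases (A) and (B) respectively,
\[
 c=\int k(y_1)|v_1(y)|^2dy,\qquad
 c=\iint k(y_1-y_1')|v_1(y)|^2|v_2(y')|^2dy\,dy'.
\]
The function $c$ is continuous. At $t=0$, the argument of $k$ lies in
$[1/2,3/2]$, where $\RE k>0$, so $c(0)\ne0$. Hence
\begin{equation}\label{eq:ctilde}
 \tilde c(t):=\frac12\int_0^t(t-\tau)^2c(\tau)\,d\tau\ne0
\end{equation}
for some small $t>0$. At this time,
\[
 \theta_2^\eps(t)=-\eps^{(r-3)/2}\RE\big(\eps^{i/2}\tilde c(t)\big)
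 +\O(\sqrt\eps),
\]
and by \eqref{eq:inter},
\[
 \mathcal E^\eps(t,\vartheta)\ge
 \big|e^{i\theta_2^\eps(t)}-e^{i\vartheta_2}\big|-C\sqrt\eps .
\]
As $\eps\to0$, the limit points of $\RE(\eps^{i/2}\tilde c(t))$ fill the
interval $[-|\tilde c(t)|,|\tilde c(t)|]$. This gives the result, both for
$r=3$ and for $3<r<4$.

\subsection{The exponents in Theorem~\ref{th:gen}}\label{sec:optgen}
Let $3\le r\le5$. Take a smooth compactly supported function $K$ of $x_1$,
equal to $x_1$ on $[-1,1]$, and let $V=-K+h(x_1)$. Let
$\psi^\eps(0)=\T_0a$, with $a\in C_c^\infty$ and $\|a\|=1$.

By Section~\ref{sec:proofsep} with $N=1$, the center is at rest and
$u_1^\eps$ is bounded in $\Sigma^3$. By \eqref{eq:envconv},
$|u_1^\eps|\to|v|$ in $L^2$, where $v=e^{it\Delta/2}a$. In particular,
$\int_{|x_1|>1/2}\langle x\rangle|\psi^\eps|^2\lesssim\eps^3$. Hence, in
$W^{1,\infty}(\{|x_1|\le1/2\})$,
\[
 \Phi^\eps=x_1-\xi^{\rm qu}(t)+\O(\eps^3),\qquad
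 \xi^{\rm qu}=\int x_1|\psi^\eps|^2dx .
\]
With \eqref{eq:gen1}, this gives
$|\nabla U|\lesssim\eps+\min(|x|,|x|^2)$. So for $\zeta=(y,\nu)$, the
function $X_t(\sqrt\eps\zeta)/\sqrt\eps$ is $\O(\langle\zeta\rangle)$ and
converges to $y+t\nu$. The density $\mu=\mu^\eps[\T_0a]$ is the rescaling of
the Schwartz function $\mu^1[a]$, and has integral $1$. So, in the same
space,
\[
 \Phi=x_1-\xi^{\rm cl}(t)+\O(\eps^3),\qquad
 \xi^{\rm cl}=\int(e_1\cdot X_t)\,\mu\,dz .
\]

Let $\delta=\xi^{\rm qu}-\xi^{\rm cl}$. Since $b^\flat=b$ for linear $b$, we
have $\delta(0)=\dot\delta(0)=0$. The equations of motion give
\[
 \ddot\delta=-\int h'(x_1)|\psi^\eps|^2dx+\int h'(e_1\cdot X_t)\,\mu\,dz
 +\O(\eps^3).
\]
We use \eqref{eq:h} with $\sigma=5$ and the bound on the sixth moments of
$|u_1^\eps|^2$. This yields
\[
 \ddot\delta=-\RE\big(\eps^{(r-1+i)/2}c(t)\big)+o\big(\eps^{(r-1)/2}\big),
\]
where now
\[
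 c(t)=\int k(y_1)|v(t,y)|^2dy-\int k(y_1+t\nu_1)\,\mu^1[a](\zeta)\,d\zeta .
\]
Viewing $k$ as a function on phase space, we have $c(0)=\int(k-k*w)|a|^2$.
Since $k*w$ is smooth and $k$ is not, we can choose $a$ with $c(0)\ne0$.
Then \eqref{eq:ctilde} holds for some $t>0$.

The function $\Phi^\eps-\Phi+\delta$ is $\O(\eps^3)$ for $|x_1|\le1/2$. It
is $\O(\eps^{(r-1)/2})$ on the complement, where $\psi^\eps$ has norm
$\O(\eps^{3/2})$. By Duhamel's formula,
\[
 \big\|\psi^\eps(t)-e^{i\Theta}\lpsi(t)\big\|=o\big(\eps^{(r-3)/2}\big),
\]
where
\[
 \Theta=\frac1\eps\int_0^t\delta\,d\tau
 =-\eps^{(r-3)/2}\Big(\RE\big(\eps^{i/2}\tilde c(t)\big)+o(1)\Big).
\]
Therefore
$\limsup_{\eps\to0}\eps^{-(r-3)/2}\|\psi^\eps(t)-\lpsi(t)\|>0$, and the
exponent in \eqref{eq:gen2} is optimal. So is the exponent in
\eqref{eq:gen1}, since any improvement of it would improve \eqref{eq:gen2}.
This completes the proof of Theorem~\ref{th:gen}.

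\begin{thebibliography}{99}

\bibitem{AKN} L.~Amour, M.~Khodja and J.~Nourrigat, \emph{The semiclassical
limit of the time dependent Hartree--Fock equation: the Weyl symbol of the
solution}, Anal. PDE \textbf{6} (2013), 1649--1674.

\bibitem{APPP} A.~Athanassoulis, T.~Paul, F.~Pezzotti and M.~Pulvirenti,
\emph{Semiclassical propagation of coherent states for the Hartree
equation}, Ann. Henri Poincar\'e \textbf{12} (2011), 1613--1634.

\bibitem{APPP2} A.~Athanassoulis, T.~Paul, F.~Pezzotti and M.~Pulvirenti,
\emph{Strong semiclassical approximation of Wigner functions for the Hartree
dynamics}, Rend. Lincei Mat. Appl. \textbf{22} (2011), 525--552.

\bibitem{BTS} V.~V. Belov, A.~Yu. Trifonov and A.~V. Shapovalov, \emph{The
trajectory-coherent approximation and the system of moments for the Hartree
type equation}, Int. J. Math. Math. Sci. \textbf{32} (2002), 325--370.

\bibitem{BPSS} N.~Benedikter, M.~Porta, C.~Saffirio and B.~Schlein,
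\emph{From the Hartree dynamics to the Vlasov equation}, Arch. Ration. Mech.
Anal. \textbf{221} (2016), 273--334.

\bibitem{BR} A.~Bouzouina and D.~Robert, \emph{Uniform semiclassical
estimates for the propagation of quantum observables}, Duke Math. J.
\textbf{111} (2002), 223--252.

\bibitem{BH} W.~Braun and K.~Hepp, \emph{The Vlasov dynamics and its
fluctuations in the $1/N$ limit of interacting classical particles}, Comm.
Math. Phys. \textbf{56} (1977), 101--113.

\bibitem{CV} A.~P. Calder\'on and R.~Vaillancourt, \emph{A class of bounded
pseudo-differential operators}, Proc. Nat. Acad. Sci. U.S.A. \textbf{69}
(1972), 1185--1187.

\bibitem{CC} P.~Cao and R.~Carles, \emph{Semi-classical wave packet dynamics
for Hartree equations}, Rev. Math. Phys. \textbf{23} (2011), 933--967.

\bibitem{Ca} R.~Carles, \emph{Interaction of coherent states for Hartree
equations}, Arch. Ration. Mech. Anal. \textbf{204} (2012), 559--598.
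Numbering refers to arXiv:1104.0781.

\bibitem{CET} P.~Constantin, W.~E and E.~S. Titi, \emph{Onsager's conjecture
on the energy conservation for solutions of Euler's equation}, Comm. Math.
Phys. \textbf{165} (1994), 207--209.

\bibitem{CH} J.~Cotler and F.~Hern\'andez, \emph{An Egorov theorem for
Wasserstein distances}, arXiv:2509.07185.

\bibitem{DGM} I.~Daubechies, A.~Grossmann and Y.~Meyer, \emph{Painless
nonorthogonal expansions}, J. Math. Phys. \textbf{27} (1986), 1271--1283.

\bibitem{Do} R.~L. Dobrushin, \emph{Vlasov equations}, Funct. Anal. Appl.
\textbf{13} (1979), 115--123.

\bibitem{Fu} D.~Fujiwara, \emph{A construction of the fundamental solution
for the Schr\"odinger equation}, J. Analyse Math. \textbf{35} (1979),
41--96; \emph{Remarks on convergence of the Feynman path integrals}, Duke
Math. J. \textbf{47} (1980), 559--600.

\bibitem{GP17} F.~Golse and T.~Paul, \emph{The Schr\"odinger equation in the
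mean-field and semiclassical regime}, Arch. Ration. Mech. Anal.
\textbf{223} (2017), 57--94.

\bibitem{GP21} F.~Golse and T.~Paul, \emph{Semiclassical evolution with low
regularity}, J. Math. Pures Appl. \textbf{151} (2021), 257--311.

\bibitem{Hag} G.~A. Hagedorn, \emph{Semiclassical quantum mechanics. I. The
$\hbar\to0$ limit for coherent states}, Comm. Math. Phys. \textbf{71}
(1980), 77--93.

\bibitem{KLO} J.~Keller, C.~Lasser and T.~Ohsawa, \emph{A new phase space
density for quantum expectations}, SIAM J. Math. Anal. \textbf{48} (2016),
513--537.

\bibitem{LS} L.~Lafleche and C.~Saffirio, \emph{Strong semiclassical limits
from Hartree and Hartree--Fock to Vlasov--Poisson equations}, Anal. PDE
\textbf{16} (2023), 891--926.

\bibitem{LP} P.-L. Lions and T.~Paul, \emph{Sur les mesures de Wigner}, Rev.
Mat. Iberoamericana \textbf{9} (1993), 553--618.

\bibitem{PP} F.~Pezzotti and M.~Pulvirenti, \emph{Mean-field limit and
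semiclassical expansion of a quantum particle system}, Ann. Henri Poincar\'e
\textbf{10} (2009), 145--187.

\bibitem{SR} T.~Swart and V.~Rousse, \emph{A mathematical justification for
the Herman--Kluk propagator}, Comm. Math. Phys. \textbf{286} (2009),
725--750.

\end{thebibliography}

\end{document}
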